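\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd,enumitem}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\E{{\mathcal E}}
\def\M{{\mathcal M}}
\def\phi{{\varphi}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[First order algebraic difference equations]{First order algebraic difference equations: Meromorphic solutions and the Malmquist theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all transcendental meromorphic functions on $\C$ that satisfy an equation $P(z,f(z),f(z+1))=0$, where $P$ is an arbitrary non-zero polynomial. Such a function either is expressed rationally through a solution of an explicit equation $w(z\pm 1)=A(z,w(z))$, or is built from elliptic or trigonometric functions and a solution of a linear equation with constant coefficients. We deduce the difference analogue of the general Malmquist theorem: a solution of subexponential growth is expressed rationally through a solution of a difference Riccati equation or through elliptic functions. For equations with constant coefficients, we give a finite criterion for the existence of a non-constant meromorphic solution.
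\end{abstract}
\maketitle

\section{Introduction}
Let $P(z,x,y)$ be a non-zero complex polynomial. The subject of this paper is the first order algebraic difference equation
\begin{equation}\label{main} P\big(z,f(z),f(z+1)\big)=0, \end{equation}
and the problem we solve is this: {\it which functions meromorphic on $\C$ satisfy an equation of this form, and which of them have moderate growth?}

For differential equations, the answer is classical. Malmquist \cite{mal} proved that an equation $f'=A(z,f)$ with rational $A$ has no transcendental meromorphic solutions unless it is a Riccati equation. The binomial equations $(f')^n=A(z,f)$ with such solutions were listed by Steinmetz and by Bank and Kaufman (see \cite{lai}, Chapter 10). Finally, by the general form of the Malmquist theorem, an irreducible equation $P(z,f,f')=0$ with a transcendental meromorphic solution satisfies the Fuchs conditions, and so reduces to a Riccati equation or is solved in elliptic functions (see Eremenko \cite{er}).

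For difference equations, the first two of these three steps have been made. Yanagihara \cite{yan} showed that an equation $f(z+1)=A(z,f(z))$ with a transcendental meromorphic solution of finite order is a difference Riccati equation. He also showed that, if the growth is not restricted, meromorphic solutions exist for every $A$ independent of $z$. Interest in results of this type grew after Ablowitz, Halburd, and Herbst \cite{ahh} proposed the existence of solutions of finite order as a discrete counterpart of the Painlev\'e property. The binomial equation
\begin{equation}\label{bin} f(z+1)^n=A\big(z,f(z)\big) \end{equation}
was treated by Nakamura and Yanagihara for polynomials $A$ with constant coefficients (see the account in \cite{zk}), and by Korhonen and Zhang in general (\cite{kz}, \cite{zk}, \cite{zk2}). According to \cite{zk}, if \eqref{bin} has a transcendental meromorphic solution, then it reduces to the case $n=1$ or to one of $27$ explicit equations. Solutions of hyper-order less than one were considered in \cite{kz}. These proofs examine the multiplicities of the zeros and poles of $A$, and so depend on the binomial form. Beyond \eqref{bin}, particular families have been studied (see \cite{ik}), but to our knowledge no classification has been available.

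Here we make the third step. The following notation is used in the statements. Let $\Lambda$ be a non-zero discrete subgroup of $\C$. We write $\E(\Lambda)$ for the field of elliptic functions with periods $\Lambda$ if $\Lambda$ has rank two, and for the field of rational functions in $e^{2\pi i t/\omega}$ if $\Lambda=\omega\Z$. A number $\lambda\in\C^*$ is called a {\it multiplier} of $\Lambda$ if $\lambda\Lambda$ and $\Lambda$ are commensurable. Thus, a multiplier is rational or, in the presence of complex multiplication, imaginary quadratic.

The main theorem imposes no conditions on $P$ or on the growth of $f$.

\begin{theorem}\label{t1}
A transcendental meromorphic function $f$ on $\C$ satisfies an equation of the form \eqref{main} if and only if one of the following conditions holds.
\begin{enumerate}[label=\arabic*)]
\item $f(z)=R(z,w(z))$, where $w$ is a meromorphic function on $\C$ such that
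$$w(z+1)=A\big(z,w(z)\big)\qquad\text{or}\qquad w(z-1)=A\big(z,w(z)\big),$$
and $R$, $A$ are rational functions in two variables.
\item $f(z)=\Phi(z,\psi(z))$, where $\Phi(z,t)$ is a rational function in $z$ with coefficients in a field $\E(\Lambda)$, and $\psi$ is an entire function such that
$$\psi(z+1)=\lambda\psi(z)+\mu$$
for a multiplier $\lambda$ of $\Lambda$ and some $\mu\in\C$.
\item $f(z)=\Phi(z,\psi(z)^{1/r})$, where $r\in\{2,3,4,6\}$, the function $\Phi$ is as above and is invariant under $t\mapsto e^{2\pi i/r}t$, and $\psi$ is an entire function such that
$$\psi(z+1)=\lambda^r\psi(z)$$
for a multiplier $\lambda$ of $\Lambda$.
\end{enumerate}
\end{theorem}

For instance, if $T_n$ is the Chebyshev polynomial, then $T_3(f(z+1))=T_4(f(z))$ has the solution $f=\cos\sqrt{\psi}$ with $\psi=(16/9)^z\sin 2\pi z$. No algebraic functions of $z$ occur among the coefficients in Theorem \ref{t1}, and the equations for $\psi$ have constant coefficients even when $P$ depends on $z$.

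Let $T(\rho,f)$ be the Nevanlinna characteristic of $f$. The next result is the difference analogue of the general Malmquist theorem.

\begin{theorem}\label{t2}
Let $f$ be a transcendental meromorphic solution of \eqref{main} such that
\begin{equation}\label{slow} \liminf_{\rho\to\infty}\frac{\log T(\rho,f)}{\rho}=0. \end{equation}
Then either $f$ is a rational function in $z$ and a meromorphic solution $w$ of a difference Riccati equation
$$w(z+1)=\frac{c_1(z)w(z)+c_2(z)}{c_3(z)w(z)+c_4(z)},\qquad c_1,c_2,c_3,c_4\in\C[z],$$
or $f$ is a rational function in $z$, $\wp(z)$, $\wp'(z)$ for some Weierstrass function $\wp$.
\end{theorem}

Condition \eqref{slow} holds for functions of finite order and, more generally, of hyper-order less than one. The theorem becomes false if the lower limit is only required to be smaller than a fixed positive constant (Remark \ref{sharp}).

When $P$ does not depend on $z$, we also determine which equations are solvable. The last condition below can be checked by a finite computation, and so plays the role of the Fuchs conditions. We set
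$$N(d)=d\,\big(21+3\lceil\log_2 d\,\rceil\big).$$

\begin{theorem}\label{t3}
Let $P(x,y)$ be an irreducible polynomial whose degrees in $x$ and $y$ are positive and do not exceed $d$, and let $N=N(d)$. Then the three conditions below are equivalent.
\begin{enumerate}[label=\arabic*)]
\item The equation $P(f(z),f(z+1))=0$ has a non-constant meromorphic solution.
\item The curve $P(x,y)=0$ has a parametrization of one of the forms
$$\big(R(t),R(A(t))\big),\qquad \big(R(A(t)),R(t)\big),\qquad \big(\phi(t),\phi(\lambda t+\mu)\big),$$
where $R$, $A$ are non-constant rational functions, $\phi$ is a non-constant element of a field $\E(\Lambda)$, $\lambda$ is a multiplier of $\Lambda$, and $\mu\in\C$.
\item The curve in $(\C\P^1)^{N+1}$ defined by
$$P(x_0,x_1)=P(x_1,x_2)=\dots=P(x_{N-1},x_N)=0$$
has an irreducible component of genus zero or one whose images under the projections $(x_0,\dots,x_{N-1})$ and $(x_1,\dots,x_N)$ coincide.
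\end{enumerate}
\end{theorem}

We do not give such an existence criterion for equations depending on $z$. Nor do we consider transcendental coefficients, which are allowed in a part of \cite{kz}.

The method comes from the work of Pakovich \cite{tame} on intersections of orbits of rational functions. There, the theorem of Faltings forces a sequence of fiber products to have components of genus at most one, and this is played against a lower bound for the genus, which goes back to \cite{cur}, \cite{aol}. The bound says that an irreducible fiber product of a fixed map $U$ with a map of large degree has large genus, unless the ramification of $U$ is described by an orbifold of non-negative Euler characteristic.

We apply this idea to the curves traced by the vectors $(f(z),\dots,f(z+n))$. A theorem of Picard type bounds their genus by one. (For rational points, the analogous use of the theorem of Faltings on curves of paths of a correspondence appears in \cite{ing}.) After several consecutive values of $f$ are grouped together, these curves become irreducible fiber products of a map recording the past of $f$ and a map recording its future. Either one of the two maps has degree one, which leads to explicit equations, or the genus bound yields an orbifold of zero Euler characteristic. We show that this orbifold is preserved by the shift and does not vary with $z$. Its uniformization gives the remaining cases of Theorem \ref{t1}.

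The plan of the paper is the following. The second section collects facts about orbifolds and fiber products. In the third section, we study chains of curves of genus at most one and construct the invariant orbifold. Theorem \ref{t1} is proved in the fourth section, and Theorem \ref{t2} in the fifth. The sixth section deals with constant coefficients and contains the proof of Theorem \ref{t3}.

\section{Orbifolds and fiber products}
In this section and the next, $k$ is either $\C$ or an algebraic closure of $\C(z)$. The latter field is abstractly isomorphic to $\C$, so algebraic statements about compact Riemann surfaces apply in both cases. Curves are smooth, projective, and irreducible over $k$, and maps between them are non-constant. The material of this section is known (see \cite{aol}, Sections 2 and 3).

An {\it orbifold} $\O=(X,\nu)$ is a curve $X$ with a function $\nu:X\to\N\cup\{\infty\}$ equal to one outside a finite set of {\it singular points}. The values of $\nu$ on this set form the {\it signature} of $\O$, and the Euler characteristic of $\O$ is
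$$\chi(\O)=\chi(X)+\sum_{x\in X}\Big(\frac1{\nu(x)}-1\Big),\qquad \chi(X)=2-2g(X).$$
For orbifolds on the same curve, $\O_1\le\O_2$ means that $\nu_1\le\nu_2$ everywhere. In this case $\chi(\O_1)\ge\chi(\O_2)$, with equality only for $\O_1=\O_2$. If $\chi(\O)<0$, then $\chi(\O)\le-1/42$. If $\chi(\O)=0$, then either $g(X)=1$ and $\nu\equiv1$, or $g(X)=0$ and the signature is one of
\begin{equation}\label{list}
\{\infty,\infty\},\ \ \{2,2,\infty\},\ \ \{3,3,3\},\ \ \{2,4,4\},\ \ \{2,3,6\},\ \ \{2,2,2,2\}.
\end{equation}

Let $U:Y\to X$ be a map, and $\deg_yU$ its local degree at $y$. We call $U$ a {\it covering} from $(Y,\nu')$ to $(X,\nu)$ if $\nu(U(y))=\nu'(y)\deg_yU$ for all $y$. For any $\O=(X,\nu)$, the orbifold $U^*\O$ on $Y$ is defined by the function
$$y\mapsto\frac{\nu(U(y))}{\gcd(\nu(U(y)),\deg_yU)},$$
which is understood to be $\infty$ if $\nu(U(y))=\infty$. The Riemann--Hurwitz formula gives
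\begin{equation}\label{rh} \chi(U^*\O)\le\chi(\O)\deg U. \end{equation}
Equality holds if and only if $\deg_yU$ divides $\nu(U(y))$ for all $y$, that is, if and only if $U:U^*\O\to\O$ is a covering. Here every positive integer divides $\infty$.

We denote by $\O^U$ the orbifold on $X$ whose value at $x$ is the least common multiple of the local degrees of $U$ over $x$. For any orbifold $\O$, we denote by $\widehat\O$ the orbifold obtained by replacing all values greater than six by $\infty$.

\begin{lemma}\label{hat}
Let $U:Y\to\P^1$ be a map with $\deg U>60$ and $\chi(\O^U)\ge0$. Then $\chi(\widehat{\O^U})=0$, and every value of $\O^U$ greater than six is at least $(\deg U)/2$.
\end{lemma}
\begin{proof}
If $\chi(\O^U)=0$, this follows from \eqref{list}. If $\chi(\O^U)>0$, the Galois closure of $U$, whose ramification indices are the values of $\O^U$, has genus zero. Its group is a finite group of M\"obius transformations of order at least $\deg U>60$, and hence is cyclic or dihedral. So the signature of $\O^U$ is $\{h,h\}$ or $\{2,2,h\}$ with $2h\ge\deg U$.
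\end{proof}

Fiber products are always taken normalized. We recall Abhyankar's lemma. Let $U:Y\to X$ and $W:Z\to X$ be maps, and let $U(y)=W(z)$. Then the fiber product has points over $(y,z)$, and its local degree over $X$ at each of them is $\lcm(\deg_yU,\deg_zW)$. This has two immediate consequences.

\begin{lemma}\label{ab}
Let $E$ be a component of the fiber product of $U:Y\to X$ and $W:Z\to X$.
\begin{enumerate}[label=\arabic*)]
\item If $E$ is the only component, then the projection $V:E\to Z$ satisfies $\O^V=W^*\O^U$.
\item If $U:\O_1\to\O$ and $W:\O_2\to\O$ are coverings, and $\O_3$ is the pullback of $\O$ to $E$, then the projections $\O_3\to\O_1$ and $\O_3\to\O_2$ are coverings. \qed
\end{enumerate}
\end{lemma}

We use the genus bound of Pakovich in the following form (\cite{aol}, Theorem 3.1; \cite{tame}, Theorem 3.3). Since the proof is short, we include it.

\begin{theorem}\label{bound}
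Assume that the fiber product of $U:Y\to\P^1$ and $W:Z\to\P^1$ is an irreducible curve $E$ of genus at most one. If $\deg W>84\deg U$, then $\chi(\O^U)\ge0$.
\end{theorem}
\begin{proof}
Suppose that $\chi(\O^U)<0$, and let $s$ be the number of critical values of $V:E\to Z$. By Lemma \ref{ab} and \eqref{rh},
$$\chi(Z)-s\le\chi(\O^V)\le-\frac{\deg W}{42}.$$
Hence
$$0\le\chi(E)\le\chi(Z)\deg U-s\le\chi(Z)(\deg U-1)-\frac{\deg W}{42}<0,$$
which is absurd.
\end{proof}

\section{Chains of curves of genus zero or one}
\subsection{Chains}
Let $K$ be a function field in one variable over $k$, generated by subfields $K_0,\dots,K_l$ each of which properly contains $k$. For $i\le j$, we denote by $K_{i,j}$ the compositum of $K_i,\dots,K_j$, and by $X_{i,j}$ the corresponding curve. We write $X_i$ for $X_{i,i}$. We say that the fields $K_i$ form a {\it chain} of length $l$ if we are given a field isomorphism
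$$\sigma:K_{0,l-1}\to K_{1,l}\qquad\text{with}\qquad\sigma(k)=k,\quad\sigma(K_i)=K_{i+1}.$$
The {\it genus} of the chain is the genus of $K$. Infinite chains are defined in the same way, with the genus equal to the supremum of the genera of the curves $X_{0,n}$. Although $\sigma$ may act non-trivially on $k$, it induces bijections $X_{i,j}\to X_{i+1,j+1}$ that respect genera and local degrees. So we can apply $\sigma$ to orbifolds and to maps.

Let
$$p_n:X_{0,n+1}\to X_{0,n},\qquad q_n:X_{0,n+1}\to X_{1,n+1}$$
be the natural maps, and $a_n$, $b_n$ their degrees. The curve $X_{0,n+2}$ is a component of the fiber product in the diagram
\begin{equation}\label{square}
\begin{CD}
X_{0,n+2} @>q_{n+1}>> X_{1,n+2}\\
@VV p_{n+1} V @VV \sigma p_n V\\
X_{0,n+1} @>q_n>> X_{1,n+1}.
\end{CD}
\end{equation}
Therefore,
\begin{equation}\label{mon} a_{n+1}\le a_n,\qquad b_{n+1}\le b_n,\qquad a_{n+1}b_n=a_nb_{n+1}. \end{equation}
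For an infinite chain, the limits of $a_n$ and $b_n$ are the limit degree and the inverse limit degree of difference algebra (see \cite{co}).

For $0\le s<l$, the fields $K_i'=K_{i,i+s}$ form a chain of length $l-s$ with degrees $a_n'=a_{n+s}$ and $b_n'=b_{n+s}$. We call the replacement of $K_i$ by $K_i'$ {\it passing to level $s$}.

We say that a chain is {\it flat at level $n$} if there are orbifolds $\O_{0,n}$ on $X_{0,n}$ and $\O_{0,n+1}$ on $X_{0,n+1}$ of zero Euler characteristic such that
$$p_n:\O_{0,n+1}\to\O_{0,n},\qquad q_n:\O_{0,n+1}\to\sigma\O_{0,n}$$
are coverings. Applying the second part of Lemma \ref{ab} to \eqref{square} inductively, we obtain the following statement.

\begin{lemma}\label{up}
If an infinite chain is flat at level zero, then the given orbifolds extend to a system of orbifolds $\O_{i,j}$ on $X_{i,j}$ of zero Euler characteristic such that $\sigma\O_{i,j}=\O_{i+1,j+1}$ and all the natural maps between the curves $X_{i,j}$ are coverings. \qed
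\end{lemma}

\subsection{The invariant orbifold}
The next theorem is the geometric core of the paper. We denote by $U_j$ the natural map $X_{0,j}\to X_0$.

\begin{theorem}\label{core}
Assume that a chain of genus at most one has length $l\ge21+3\lceil\log_2d\,\rceil$, and that $a_j=a$, $b_j=b$ for all $j<l$, where $2\le a,b\le d$. Then the chain is flat at level zero. Moreover, one can take $\O_{0,0}=\widehat{\O^{U_n}}$ for some $n$.
\end{theorem}
\begin{proof}
If $g(X_0)=1$, then all the curves have genus one, all the maps are unramified, and there is nothing to prove. So let $g(X_0)=0$.

Let $n$ be the least integer with $a^n>30b$, and $m$ the least integer with $b^m>84a^{n+1}$. Then $a^{n-1}\le30b$, and hence $b^{m-2}\le2520a^2$. This gives
$$m+n+1\le4+\log_2(30d)+\log_2(2520d^2)\le l,$$
so all the curves used below are defined.

The map $X_{0,m}\to X_m$ has degree $b^m$. The map $\sigma^mU_{n+1}:X_{m,m+n+1}\to X_m$ has degree $a^{n+1}$, and so does the map $X_{0,m+n+1}\to X_{0,m}$. Hence the fiber product of the first two maps is irreducible and equal to $X_{0,m+n+1}$. By Theorem \ref{bound},
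$$\chi(\O^{U_{n+1}})\ge0.$$
Since $U_{n+1}$ factors through $U_n$, we have $\O^{U_n}\le\O^{U_{n+1}}$, and so $\chi(\O^{U_n})\ge0$ as well. Both maps have degree greater than $60$. By Lemma \ref{hat}, the orbifolds $\widehat{\O^{U_n}}\le\widehat{\O^{U_{n+1}}}$ have zero Euler characteristic. Thus they are one and the same orbifold, which we denote by $\O$.

Consider now the diagram
$$
\begin{CD}
@. X_{0,n+1} @>>> X_{1,n+1}\\
@. @VV V V @VV \sigma U_n V\\
X_0 @<p_0<< X_{0,1} @>q_0>> X_1,
\end{CD}
$$
in which $p_0\circ V=U_{n+1}$. The local degrees of $p_0\circ V$ divide the corresponding values of $\O$. Hence $p_0$ is a covering from $\O'=p_0^*\O$ to $\O$, we have $\chi(\O')=0$, and $\O^V\le\O'$. As $\O'$ has no finite values greater than six, it follows that
\begin{equation}\label{one} \widehat{\O^V}\le\O'. \end{equation}

On the other hand, $V$ and $\sigma U_n$ have the same degree $a^n$. So the square is an irreducible fiber product, and $\O^V=q_0^*(\sigma\O^{U_n})$ by Lemma \ref{ab}. Over a point where $\sigma\O$ is finite, the values of $\O^V$ and $q_0^*(\sigma\O)$ agree and do not exceed six. Over a point where $\sigma\O$ is infinite, Lemma \ref{hat} shows that the values of $\O^V$ are at least $a^n/(2b)>6$. Therefore,
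\begin{equation}\label{two} \widehat{\O^V}=q_0^*(\sigma\O). \end{equation}
Combining \eqref{one}, \eqref{two}, and \eqref{rh}, we get
$$0=\chi(\O')\le\chi\big(q_0^*(\sigma\O)\big)\le b\,\chi(\sigma\O)=0.$$
Equality in the first place means that $q_0^*(\sigma\O)=\O'$, and equality in the second means that $q_0:\O'\to\sigma\O$ is a covering.
\end{proof}

\begin{corollary}\label{fin}
For a chain of length $N(d)$ and genus at most one with $a_0,b_0\le d$, there exists $n<N(d)$ such that $a_n=1$, or $b_n=1$, or the chain is flat at level $n$.
\end{corollary}
\begin{proof}
Assume that $a_n,b_n\ge2$ for all $n<N(d)$. The sequence $a_n$ is monotone and takes fewer than $d$ values. So it is constant on $21+3\lceil\log_2d\,\rceil$ consecutive indices, starting from some $s$. By \eqref{mon}, the sequence $b_n$ is constant on the same indices. It remains to pass to level $s$ and apply Theorem \ref{core}.
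\end{proof}

\subsection{Flat chains over $\C$}\label{unif}
Let $\O=(X,\nu)$ be an orbifold over $\C$ with $\chi(\O)=0$. It has a universal covering $\theta:\C\to X$, unique up to an affine change of the variable, whose image is the set where $\nu$ is finite (see \cite{mil}, Appendix E). The group $\Gamma$ of affine maps $g$ with $\theta\circ g=\theta$ acts transitively on the fibers of $\theta$. The translations in $\Gamma$ form a non-zero discrete group $\Lambda$, and $\Gamma/\Lambda$ is cyclic of order $1$, $2$, $3$, $4$, or $6$. The field $\theta^*\C(X)$ is a subfield of finite index in $\E(\Lambda)$. For the first two signatures in \eqref{list}, the map $\theta$ is the exponential or the cosine in suitable coordinates. In the other cases, $\Lambda$ has rank two.

Consider a chain over $\C$ for which $\sigma$ is $\C$-linear and which is flat at level zero. Then $\sigma$ identifies $X_1$ with $X_0$, and we may regard $p_0$ and $q_0$ as two coverings $\O_{0,1}\to\O_{0,0}$. For $h\in K_0$, the elements $h$ and $\sigma h$ of $K_{0,1}$ are the functions $h\circ p_0$ and $h\circ q_0$.

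\begin{lemma}\label{aff}
Let $\theta'$ be a universal covering of $\O_{0,1}$. Then $\theta=p_0\circ\theta'$ is a universal covering of $\O_{0,0}$, and $q_0\circ\theta'=\theta\circ\gamma$ for some affine map $\gamma(t)=\lambda t+\mu$. For every such $\gamma$, the number $\lambda$ is a multiplier of the group $\Lambda$ attached to $\theta$.
\end{lemma}
\begin{proof}
Both $p_0\circ\theta'$ and $q_0\circ\theta'$ are universal coverings of $\O_{0,0}$, which gives $\gamma$. The group attached to $\theta'$ has finite index in $\Gamma$ and in $\gamma^{-1}\Gamma\gamma$. Hence $\Lambda$ and $\lambda^{-1}\Lambda$ are commensurable.
\end{proof}

\section{Proof of Theorem \ref{t1}}
\subsection{The chain of a solution}\label{sol}
Let $\M$ be the field of meromorphic functions on $\C$, and $\sigma$ its automorphism $h(z)\mapsto h(z+1)$. We set $k_0=\C(z)$, fix an algebraic closure $k$ of $k_0$, extend $\sigma$ from $k_0$ to $k$, and write $G=\Gal(k/k_0)$. Since $k_0$ is algebraically closed in $\M$, the ring $\M\otimes_{k_0}k$ is a field. Both $G$ and $\sigma$ act on it, $\sigma$ normalizes $G$, and the fixed field of $G$ is $\M$.

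We need the following version of the Picard theorem for families of curves. It follows from the extension theorem for holomorphic sections of families of curves of genus at least two \cite{nog}, and is also a special case of the results of Yamanoi on curves over fields of slowly growing functions \cite{yam}.

\begin{theorem}\label{pic}
If a subfield of $\M$ is a function field in one variable over $\C(z)$, then its genus is zero or one. \qed
\end{theorem}

Let $f$ be a transcendental meromorphic solution of \eqref{main}, and let $L_i=k_0(\sigma^if)$. The compositum $L_{i,j}$ of $L_i,\dots,L_j$ is a function field in one variable over $k_0$. The fields $K_i=L_i\otimes_{k_0}k$ form an infinite chain, whose genus is at most one by Theorem \ref{pic}. The degrees of extensions between the fields $K_{i,j}$ are the same as between the fields $L_{i,j}$.

By \eqref{mon}, after passing to a sufficiently high level we may assume that
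$$a_n=a,\qquad b_n=b,\qquad g(X_{0,n})=g\qquad\text{for all } n\ge0.$$
We keep the notation $L_i$, $K_i$ for the new fields. Then $f$ still belongs to $L_0$.

If $g=0$, then $L_0=k_0(w)$ for some $w\in\M$, because every conic over $\C(z)$ has a rational point by Tsen's theorem. If in addition $a=1$, then $\sigma w\in k_0(w)$, while if $b=1$, then $\sigma^{-1}w\in k_0(w)$. In both cases the first condition of Theorem \ref{t1} holds. So in Sections \ref{desc} and \ref{end} we assume that
\begin{equation}\label{rest} g=1,\qquad\text{or}\qquad g=0\ \text{ and }\ a,b\ge2. \end{equation}

\subsection{Reduction to constant coefficients}\label{desc}
We start with two lemmas which express the fact that the shift has no finite orbits in $\C$.

\begin{lemma}\label{ext}
If $k'\subset k$ is a finite extension of $k_0$ with $\sigma k'=k'$, then $k'=k_0$.
\end{lemma}
\begin{proof}
The branch points of $k'/k_0$ in $\C$ form a finite set invariant under the shift. This set is therefore empty, and $\C$ is simply connected.
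\end{proof}

\begin{lemma}\label{jinv}
If $j\in\C(z)$, and the elliptic curves over $k$ with invariants $j$ and $\sigma j$ are isogenous, then $j$ is constant.
\end{lemma}
\begin{proof}
We have $\Psi_h(j(z),j(z+1))=0$ for some $h\ge1$, where $\Psi_h$ is the classical modular polynomial. Up to sign, $\Psi_h$ is monic in each variable. So $j(z)$ and $j(z+1)$ have the same poles in $\C$, and hence $j$ is a polynomial. Suppose that it is not constant. Then $z\mapsto(j(z),j(z+1))$ lifts to a non-constant morphism from the affine line to the modular curve $Y_0(h)$, which must then have only one cusp. This forces $h=1$, that is, $j(z+1)=j(z)$, a contradiction.
\end{proof}

\begin{proposition}\label{const}
Assume \eqref{rest}. Then, possibly after passing to a higher level, $L_0=F(z)$, where $F\subset\M$ is a function field in one variable over $\C$ such that the compositum of $F$ and $\sigma F$ has transcendence degree one over $\C$.
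\end{proposition}
\begin{proof}
{\it Case 1: $g=1$.} Fix $n\ge0$. Let $Y$ be the curve over $k_0$ with function field $L_{0,n}$, and $J$ its Jacobian. The curves $J$ and $\sigma J$ are isogenous over $k_0$, since both are isogenous to the Jacobian of the curve with function field $L_{0,n+1}$. Take a prime $h\ge7$ that does not divide the degree of such an isogeny. Then the field $k_0(J[h])$ coincides with its image under $\sigma$, and so is equal to $k_0$ by Lemma \ref{ext}. Thus $J$ defines a $\C(z)$-point of the fine moduli curve $Y(h)$. This curve has positive genus, so the point is constant. Hence $J$ is obtained by extension of scalars from an elliptic curve $E$ over $\C$.

The curve $Y$ is a torsor under $E$ over $k_0$. By the Kummer sequence (see \cite{sil}, Chapter X), for some $m$ its class is the image of an element
$$\xi\in H^1(G,E[m])=\Hom(G,E[m]).$$
For every $z_0\in\C$, Laurent expansion embeds $L_{0,n}$ into the completion $\C((z-z_0))$ of $k_0$. So $Y$ has a point over this completion. The group of points of $E$ over $\C((z-z_0))$ is divisible, by Hensel's lemma. Therefore, the local Kummer sequence shows that $\xi$ vanishes on the decomposition groups at $z_0$. Thus the extension of $k_0$ cut out by $\xi$ is unramified over $\C$, which gives $\xi=0$.

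We conclude that $L_{0,n}=F^{(n)}(z)$, where $F^{(n)}$ is the function field of a complex elliptic curve $E_n$. The inclusion $L_0\subset L_{0,1}$ defines a rational map $E_1\times\C\P^1\dashrightarrow E_0$, which is necessarily constant along the second factor. Hence $F^{(0)}\subset F^{(1)}$. In the same way, $\sigma F^{(0)}\subset F^{(1)}$. So we can take $F=F^{(0)}$.

\smallskip
In the remaining cases, $g=0$ and $a,b\ge2$. Theorem \ref{core} and Lemma \ref{up} provide orbifolds $\O_{i,j}$ with signatures from \eqref{list}. These orbifolds are invariant under $G$, because they are constructed from the ramification of maps defined over $k_0$.

\smallskip
{\it Case 2: some $\O_{0,n}$ has signature $\{\infty,\infty\}$.} Passing to level $n$, we may assume that $n=0$. Then $\O_{0,1}$ has the same signature, and $p_0$, $q_0$ induce $G$-equivariant bijections between the sets of singular points. Thus the field of definition of the singular points of $\O_{0,0}$ is the same as for $\sigma\O_{0,0}$. By Lemma \ref{ext}, it is $k_0$.

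Hence $L_0=k_0(w)$ and $L_{0,1}=k_0(u)$, where the zeros and poles of $w$ and $u$ on $X_0$ and $X_{0,1}$ are the singular points. Replacing $u$ by $1/u$ if necessary, we have
$$w=c_1u^a,\qquad\sigma w=c_2u^{\pm b},\qquad c_1,c_2\in k_0^*.$$
Since $w$ and $\sigma w$ generate $L_{0,1}$, the numbers $a$ and $b$ are coprime. Furthermore,
\begin{equation}\label{mono} w(z+1)^a=c(z)\,w(z)^{\pm b},\qquad c\in k_0^*. \end{equation}
Let $S$ be the set of zeros and poles of $c$ in $\C$, and $e(z)$ the order of the meromorphic function $w$ at $z$. Then $a\,e(z+1)=\pm b\,e(z)$ for $z\notin S$. If none of the points $z,z+1,\dots$ lies in $S$, then $e(z)$ is divisible by all powers of $a$. If none of the points $z-1,z-2,\dots$ lies in $S$, then $e(z)$ is divisible by all powers of $b$. In both cases $e(z)=0$, and only finitely many points fall under neither case. Dividing $w$ by a rational function, we may thus assume that it has no zeros or poles. Then $c$ in \eqref{mono} is constant, and we can take $F=\C(w)$.

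\smallskip
{\it Case 3: every $\O_{0,n}$ has three or four singular points.} Let us call a generator of $K_{i,j}$ over $k$ {\it normalized} if its values at the singular points of $\O_{i,j}$ lie in $\C\cup\{\infty\}$.

We first check that $K_0$ has a normalized generator. This is clear if $\O_{0,0}$ has three singular points. Otherwise, $\O_{0,0}$, $\O_{1,1}$, and $\O_{0,1}$ have signature $\{2,2,2,2\}$. Let $E_0$, $E_1$, and $E_{0,1}$ be the double covers of the corresponding curves branched at the singular points. Since $p_0$ and $q_0$ are coverings of orbifolds, the pullbacks of $E_0$ and $E_1$ to $X_{0,1}$ are both isomorphic to $E_{0,1}$. So $E_0$ and $E_1$ are isogenous. The invariant $j$ of $E_0$ is fixed by $G$, and the invariant of $E_1$ is $\sigma j$. By Lemma \ref{jinv}, $j$ is constant. Hence so is the cross-ratio of the four singular points, as required.

Let $t$ be a normalized generator of $K_0$, and $F=\C(t)$. For $0\le s\le n$, the map $X_{0,n}\to X_s$ is branched only over points where $\sigma^st$ takes constant values. Covers of the projective line with a given branch locus do not change under an extension of algebraically closed fields of characteristic zero (see \cite{ser}, Section 6.3). Therefore, $K_{0,n}$ has a generator $u$ such that $\sigma^st\in\C(u)$. This generator is normalized, since singular points are mapped to singular points. Two normalized generators differ by a M\"obius transformation taking three constant points to constant points, that is, by one with complex coefficients. So the field $\C(u)$ does not depend on $s$, and
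\begin{equation}\label{incl} F,\ \sigma F,\ \dots,\ \sigma^nF\subset\C(u). \end{equation}

It remains to show that $t\in L_0$. The group $G$ takes normalized generators to normalized generators, and hence acts on $F$. Let $k'$ be the finite extension of $k_0$ corresponding to the kernel of this action. Then $\sigma^sk'$ corresponds to the kernel of the action on $\sigma^sF$. The elements of $G$ that fix all singular points of $\O_{0,n}$ form a subgroup of index at most $24$. Such an element takes $u$ to a generator with the same values at these points, and so fixes $u$. By \eqref{incl}, the compositum of $k',\sigma k',\dots,\sigma^nk'$ thus has degree at most $24$ over $k_0$ for every $n$. For large $n$ it is therefore invariant under $\sigma$, and Lemma \ref{ext} gives $k'=k_0$. So $t$ is fixed by $G$, and $L_0=k(t)^G=F(z)$.
\end{proof}

\subsection{Uniformization}\label{end}
Let $F$ be the field given by Proposition \ref{const}. The fields $F_i=\sigma^iF$ form an infinite chain over $\C$, for which $\sigma$ is $\C$-linear. We have $L_{i,j}=F_{i,j}(z)$, and $z$ is transcendental over $F_{i,j}$ because $L_{i,j}$ has transcendence degree two over $\C$. So the new chain has the same invariants $a$, $b$, $g$. It is flat at level zero: this is obvious for $g=1$, and follows from Theorem \ref{core} for $g=0$. From now on $X_{i,j}$, $\O_{i,j}$, $p_0$, $q_0$ refer to the new chain, and we use the notation of Section \ref{unif}.

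The inclusions of $F$ and $F_{0,1}$ in $\M$ correspond to non-constant holomorphic maps $w:\C\to X_0$ and $\widetilde w:\C\to X_{0,1}$ such that
$$w(z)=p_0(\widetilde w(z)),\qquad w(z+1)=q_0(\widetilde w(z)).$$
Let $\Sigma\subset\C$ be the preimage under $w$ of the set of singular points of $\O_{0,0}$. Since $\Sigma$ is discrete, some horizontal line avoids it. Near a point of this line, choose a holomorphic germ $\tau$ with $\theta'\circ\tau=\widetilde w$. By Lemma \ref{aff},
$$\theta(\tau(z))=w(z),\qquad\theta(\gamma(\tau(z)))=w(z+1).$$
The first equality shows that $\tau$ continues analytically along all paths in $\C\setminus\Sigma$, with monodromy in $\Gamma$. Let us continue it along the chosen line. Then $\tau(z+1)$ and $\gamma(\tau(z))$ are two lifts of $w(z+1)$. After composing $\gamma$ on the left with an element of $\Gamma$, we may thus assume that
\begin{equation}\label{lin} \tau(z+1)=\gamma(\tau(z))=\lambda\tau(z)+\mu \end{equation}
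along the line. Here $\lambda$ is a multiplier of $\Lambda$. Every element of $F$ has the form $\phi\circ\tau$, where $\phi\in\E(\Lambda)$ is invariant under $\Gamma$. As $f\in F(z)$, we obtain
\begin{equation}\label{rep} f(z)=\Phi(z,\tau(z)), \end{equation}
where $\Phi$ is a rational function in $z$ whose coefficients are $\Gamma$-invariant elements of $\E(\Lambda)$.

If $g=1$, then $\Sigma$ is empty and $\tau$ is entire. So the second condition of Theorem \ref{t1} holds with $\psi=\tau$.

Let now $g=0$ and $a,b\ge2$. By \eqref{lin}, we have
\begin{equation}\label{all} w(z+s)=\theta(\gamma^s(\tau(z))),\qquad s\in\Z. \end{equation}
The left-hand sides are single-valued. Hence the monodromy group of $\tau$ is contained in
$$\Gamma_\infty=\bigcap_{s\in\Z}\gamma^{-s}\Gamma\gamma^s.$$
The translations in $\Gamma_\infty$ form the discrete group $\Lambda_\infty=\bigcap_{s\in\Z}\lambda^{-s}\Lambda$, which satisfies $\lambda\Lambda_\infty=\Lambda_\infty$.

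We claim that $\Lambda_\infty=0$. Otherwise, multiplication by $\lambda$ permutes the shortest non-zero vectors of $\Lambda_\infty$, so $\lambda$ is a root of unity and $\Lambda_\infty$ has finite index in $\Lambda$. By \eqref{all}, all the fields $F_s$ then lie in the field of germs $\phi\circ\tau$ with $\phi\in\E(\Lambda_\infty)$, which is a finite extension of $F$. This contradicts the equality $[F_{0,n}:F]=a^n$.

In particular, $\lambda\ne1$. Translating the variable $t$, which does not change $\E(\Lambda)$, we may assume that $\gamma(t)=\lambda t$. The group $\Gamma_\infty$ embeds in $\Gamma/\Lambda$, and so is a cyclic group of rotations of order $r\in\{1,2,3,4,6\}$. It is normalized by $\gamma$. Hence, if $r>1$, its center of rotation is fixed by $\gamma$ and must be the origin. Thus $\psi=\tau^r$ is single-valued on $\C\setminus\Sigma$.

The map $w$ does not take values at which $\O_{0,0}$ is infinite, since the monodromy of $\tau$ around a corresponding point of $\Sigma$ would be a non-trivial translation. So the branches of $\tau$ are bounded near the points of $\Sigma$, and $\psi$ is entire. By \eqref{lin}, it satisfies $\psi(z+1)=\lambda^r\psi(z)$. In view of \eqref{rep}, the second condition of Theorem \ref{t1} holds if $r=1$, and the third holds if $r>1$.

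\subsection{The converse}
Under the first condition of Theorem \ref{t1}, the functions $f$ and $\sigma f$ both lie in $k_0(w)$ or both lie in $k_0(\sigma w)$. Under the second or third condition, let $\tau$ be $\psi$ or a local branch of $\psi^{1/r}$. Then
$$f(z)=\Phi(z,\tau(z)),\qquad f(z+1)=\Phi(z+1,\lambda\tau(z)+\mu),$$
with $\mu=0$ under the third condition. Both functions lie in the field generated over $k_0$ by the germs $\phi\circ\tau$ with $\phi\in\E(\Lambda\cap\lambda^{-1}\Lambda)$. In all cases, $f$ and $\sigma f$ belong to a field of transcendence degree at most one over $k_0$, and so satisfy an equation \eqref{main}. This completes the proof of Theorem \ref{t1}. \qed

\section{Proof of Theorem \ref{t2}}
We use three standard facts about a transcendental meromorphic function $w$. First, if $A(z,w)$ is a rational function of degree $n$ in $w$, then
\begin{equation}\label{val} T(\rho,A(z,w))=n\,T(\rho,w)+O(\log\rho) \end{equation}
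(see \cite{lai}, Theorem 2.2.5). Second, if a meromorphic function $h$ is algebraic over $\C(z,w)$, then $T(\rho,h)=O(T(\rho,w))$. Third,
\begin{equation}\label{shift} T(\rho,w(z\pm1))\le(1+o(1))\,T(\rho+1,w) \end{equation}
(see \cite{ahh}, Lemma 1). We write $M(\rho,\cdot)$ for the maximum modulus of an entire function, and $c$ for positive constants that may change from line to line.

\begin{lemma}\label{fast}
Assume that a transcendental function $f$ satisfies the second or third condition of Theorem \ref{t1}, and that $\psi'$ is not constant. Then $T(\rho,f)\ge e^{c\rho}$ for all large $\rho$.
\end{lemma}
\begin{proof}
Set $r=1$ under the second condition. In both cases $\psi'(z+1)=\lambda^r\psi'(z)$, so $\psi'$ has a Fourier expansion $\sum\beta_\kappa e^{\kappa z}$ over the numbers $\kappa$ with $e^\kappa=\lambda^r$. By assumption, $\beta_\kappa\ne0$ for some $\kappa\ne0$. The formula
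$$\beta_\kappa e^{\kappa z}=\int_0^1\psi'(z+x)e^{-\kappa x}\,dx$$
and the Cauchy estimate show that
\begin{equation}\label{max} M(\rho,\psi)\ge e^{c\rho} \end{equation}
for large $\rho$.

Let $\phi\in\E(\Lambda)$ be a non-constant function invariant under $t\mapsto e^{2\pi i/r}t$. Such functions exist: write $\Phi$ as a reduced fraction in $z$ with monic denominator, and take a non-constant coefficient. The meromorphic function $h=\phi(\psi^{1/r})$ is algebraic over $\C(z,f)$. So it suffices to prove the estimate for $h$, with one choice of $\phi$.

Suppose that $\Lambda=\omega\Z$. Then $r\le2$, as $\E(\Lambda)$ contains no non-constant doubly periodic functions. We take $\phi(t)=\cos(2\pi t/\omega)$. Then $h=H\circ\psi$, where $H$ is entire and $\log M(\rho,H)\ge c\rho^{1/r}$ for large $\rho$. By P\'olya's inequality \cite{pol}, for large $\rho$ we have
$$3T(2\rho,h)\ge\log M(\rho,h)\ge\log M\big(cM(\rho/2,\psi),H\big)\ge cM(\rho/2,\psi)^{1/r},$$
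and \eqref{max} gives the result.

Suppose that $\Lambda$ has rank two. The function $|\phi'|^2/(1+|\phi|^2)^2$ is smooth, $\Lambda$-periodic, and has positive mean. So it is the Laplacian of a function $v(t)=c|t|^2+v_0(t)$ with $v_0$ smooth and bounded. By averaging, we may assume that $v_0$ is invariant under $t\mapsto e^{2\pi i/r}t$. The function $v(\psi^{1/r})$ is continuous on $\C$. Its Laplacian equals $|h'|^2/(1+|h|^2)^2$ outside the zeros of $\psi$, and hence everywhere, since bounded harmonic functions have removable isolated singularities. The Ahlfors--Shimizu form of the characteristic and Jensen's formula now give
$$T(\rho,h)=c\int_0^{2\pi}|\psi(\rho e^{ix})|^{2/r}\,dx+O(1).$$
As $|\psi|^{2/r}$ is non-negative and subharmonic, the integral is at least $cM(\rho/2,\psi)^{2/r}$. Again \eqref{max} gives the result.
\end{proof}

\noindent{\it Proof of Theorem \ref{t2}.}
Assume that $f$ satisfies the first condition of Theorem \ref{t1}. Then $w$ is transcendental, and $R$, $A$ have positive degree in $w$. Here we can argue as in \cite{yan} and \cite{ahh}. If the degree of $A$ in $w$ is at least two, then \eqref{val} and \eqref{shift} give $T(\rho+1,w)\ge\frac32T(\rho,w)$ for large $\rho$. So $T(\rho,w)$, and with it $T(\rho,f)$, grows at least exponentially, contrary to \eqref{slow}. Thus $A$ has degree one in $w$. For either sign of the shift, $w$ then satisfies a difference Riccati equation.

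Assume now that $f$ satisfies the second or third condition. The function $\psi$ is not constant, and Lemma \ref{fast} shows that $\psi(z)=\alpha z+\beta$ with $\alpha\ne0$. This is incompatible with $\psi(z+1)=\lambda^r\psi(z)$, so $f(z)=\Phi(z,\alpha z+\beta)$. If $\Lambda$ has rank two, then $f\in\C(z,\wp,\wp')$, where $\wp$ corresponds to the lattice $\alpha^{-1}\Lambda$. If $\Lambda=\omega\Z$, then $f\in\C(z,w)$ for $w=e^{2\pi i\alpha z/\omega}$, and $w(z+1)$ is a constant multiple of $w(z)$. \qed

\begin{remark}\label{sharp}
The function $f(z)=\exp\big((1+1/n)^z\big)$ satisfies $f(z+1)^n=f(z)^{n+1}$, and $\log T(\rho,f)\le\rho/n$. The field $\C(z,f,\sigma f)$ has different degrees, $n$ and $n+1$, over $\C(z,f)$ and $\C(z,\sigma f)$. For the functions in the conclusion of Theorem \ref{t2} these degrees are equal, because $\C(z,f)$ has a finite extension invariant under $\sigma$. So condition \eqref{slow} is sharp.
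\end{remark}

\section{The autonomous case}
In this section, we prove Theorem \ref{t3}. We need the following existence theorem \cite{yan}.

\begin{theorem}\label{exist}
For every non-constant rational function $A$, the equation $w(z+1)=A(w(z))$ has a non-constant meromorphic solution. \qed
\end{theorem}

\noindent{\it Proof of Theorem \ref{t3}.}
Let $f$ be a non-constant meromorphic solution. The Zariski closure $Z$ of the image of the map
$$z\mapsto\big(f(z),f(z+1),\dots,f(z+N)\big)$$
is an irreducible component of the curve in condition 3), and its genus is at most one by the Picard theorem. Each of the two projections of $Z$ is the Zariski closure of the image of $z\mapsto(f(z),\dots,f(z+N-1))$. This proves $1)\Rightarrow3)$.

Let now $Z$ be a component as in 3). All coordinates are non-constant on $Z$, since both projections of the curve $P(x,y)=0$ are finite. The assumption on the projections means that $x_i\mapsto x_{i+1}$ extends to a $\C$-linear isomorphism
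$$\sigma:\C(x_0,\dots,x_{N-1})\to\C(x_1,\dots,x_N)$$
of subfields of $\C(Z)$. So the fields $K_i=\C(x_i)$ form a chain of length $N$ and genus at most one, with $a_0,b_0\le d$. Let $n$ be the level given by Corollary \ref{fin}.

Suppose that the chain is flat at level $n$. We pass to this level and regard $x_0$ as a function on the first curve of the new chain. By Lemma \ref{aff}, the pullbacks of $x_0$ and $x_1=\sigma x_0$ under $\theta'$ are $\phi(t)$ and $\phi(\lambda t+\mu)$, where $\phi=x_0\circ\theta$. This is the third parametrization.

If the chain is not flat at level $n$, then $X_{0,n}$ has genus zero, and $a_n=1$ or $b_n=1$. Write $K_{0,n}=\C(t)$ and $x_0=R(t)$, so that $x_1=R(\sigma t)$. If $a_n=1$, then $\sigma t=A(t)$ for a rational function $A$, and we get the first parametrization. If $b_n=1$, then $t=A(\sigma t)$, and we get the second one, with the parameter $\sigma t$. This proves $3)\Rightarrow2)$.

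Finally, assume 2). For the first two parametrizations, let $w$ be given by Theorem \ref{exist}. Then $R(w(z))$ and $R(w(-z))$, respectively, are non-constant solutions. For the third parametrization, $\phi\circ\psi$ is a solution whenever $\psi$ is a non-constant entire function with $\psi(z+1)=\lambda\psi(z)+\mu$. We can take $\psi=\lambda^z+\mu/(1-\lambda)$ if $\lambda\ne1$, and $\psi=\mu z+e^{2\pi iz}$ if $\lambda=1$. This proves $2)\Rightarrow1)$. \qed

\end{document}
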